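# T-duality across singular fibres: Buscher rules for degenerate metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological T-duality identifies the twisted K-theories of dual torus bundles. The fibrations of Strominger–Yau–Zaslow have singular fibres, and it has been an open problem whether the identification survives them. We prove that it does for tame fibrations with simple singularities, in every dimension and with H-flux. This includes Gross' $\mathbb T^3$-fibrations with generic, positive and negative singular fibres. The proof trades singular fibres for flat tori with radii $0$ and $\infty$, and applies the Buscher rules to those.

## 1 Introduction

Strominger–Yau–Zaslow [SYZ] proposed that mirror Calabi–Yau manifolds $X$ and $\hat X$ carry dual fibrations by $n$-tori over a common base $B$, and that mirror symmetry is T-duality along the fibres. For torus *bundles*, T-duality gives an isomorphism
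$$K^\bullet(X,\mathcal G)\cong K^{\bullet-n}(\hat X,\hat{\mathcal G})\tag{1.1}$$
of twisted K-theories, where the gerbes $\mathcal G,\hat{\mathcal G}$ carry the H-flux. This is due to Bouwknegt–Evslin–Mathai, Mathai–Rosenberg and Bunke–Rumpf–Schick for principal bundles [BEM, MR, BRS], and to Baraglia for bundles with monodromy [Ba].

The fibrations of mirror symmetry, however, are singular over a discriminant $\Delta\subset B$. Gross constructed dual pairs of such fibrations in dimension three and compared their Leray spectral sequences [G1, G2]. Whether (1.1) holds for them has remained open. The difficulty is that the Poincaré bundle, which defines (1.1), has no evident meaning on a product of two singular fibres.

Several special cases are known. For certain holomorphic fibrations a coherent sheaf replaces the Poincaré bundle [BM, Ar, DP], but this is impossible for odd $n$. Non-free circle actions are treated in [BS, MWu, DS]. Dove–Schick [DS] describe the application to Strominger–Yau–Zaslow fibrations as wide open. Batyrev–Kreuzer checked the exchange of torsion groups case by case for three-dimensional toric hypersurfaces [BK]. Treumann states the untwisted version of (1.1) for threefolds as an open problem and proves it for a pair of flat manifolds. He singles out Gross' singular fibres as the case to be understood [Tr, §§1, 3.3].

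In this article we extend T-duality across singular fibres. We allow the local monodromy of the simple singularities of Gross–Siebert [GS] with standard monodromy simplices (Definition 2.2). A *singular torus fibration* (Definition 2.4) must be simple in the sense of Gross, and must have angle coordinates that degenerate only along vanishing tori. The gerbes are described by *T-duality cocycles* (Definition 2.5).

**Theorem 1.1.** *Let $B$ be a compact triangulated manifold and $\Delta$ a subcomplex of codimension at least two. Let $\Lambda$ be a local system of lattices of rank $n$ on $B\setminus\Delta$ with simple singularities. Then $\Lambda\otimes\mathbb R$ extends to a vector bundle $E$ over $B$ with the following properties. Suppose $f:X\to B$ and $\hat f:\hat X\to B$ are singular torus fibrations for $\Lambda$ and its dual, and $\mathcal G,\hat{\mathcal G}$ are the gerbes of a T-duality cocycle.*

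1. *There is an isomorphism $K^\bullet(f^*E,\mathcal G)\cong K^\bullet(\hat X,\hat{\mathcal G})$. In particular, a spin$^c$ structure on $E$ yields (1.1). Such a structure exists if $\Lambda$ is orientable and $\mathrm H^3(B,\mathbb Z)$ has no 2-torsion.*
2. *The same holds over every locally closed subset of $B$, compatibly with restriction to closed subsets and extension from open ones. Over a point of $B\setminus\Delta$ one obtains, up to sign, the usual T-duality of a torus in the form of [MR].*
3. *The groups $K^\bullet(X,\mathcal G)$ depend only on $\Lambda$ and the cocycle, and not on the choice of singular fibres.*

**Theorem 1.2.** *For every $\Lambda$ as above, every T-duality cocycle is realized by a pair of singular torus fibrations.*

In dimension three the hypotheses can be checked from the local models alone. We say that a fibration is *of Gross type* if it is locally isomorphic to the generic, positive or negative model of [G2], as specified in Section 6.3.

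**Theorem 1.3.** *Let $X$ and $\hat X$ be fibrations of Gross type over a closed oriented 3-manifold, with dual local systems.*

1. *There are gerbes $\mathcal G,\hat{\mathcal G}$, given by (2.4), for which (1.1) holds with $n=3$.*
2. *If $\hat X$ has a section avoiding the critical points, then $\mathcal G$ can be taken trivial.*
3. *If both fibrations have such sections, then $K^0(X)\cong K^1(\hat X)$ and $K^1(X)\cong K^0(\hat X)$.*

Our method has a parallel in Waldorf's geometric T-duality [Wa], and uses the cocycle formulas given there. He showed that every topological T-duality between principal bundles lifts to one with metrics, in which the fibre metrics obey the Buscher rule $\hat h=h^{-1}$. We construct such metrics over $B\setminus\Delta$ and let them degenerate along $\Delta$. The Buscher rule keeps its meaning when radii become $0$ or $\infty$.

To see why this helps, consider a 2-torus that acquires a node. Shrinking the vanishing circle gives a circle, stretching the other direction gives a cylinder, and doing both gives a line. Arrange these spaces over an open interval, with the line at the midpoint. The total space has the compactly supported cohomology of the nodal torus, shifted by one. The Buscher rule exchanges circle and cylinder and preserves the line, so it just reflects the interval.

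Section 3 proves T-duality for continuous families of degenerate flat tori. Section 4 constructs such a family over the product of $B$ with a cube. Section 5 shows that this family has the K-theory of $X$, which gives Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 6.

Three limitations should be stated. The isomorphism is a composite of several maps, and we give no explicit kernel on $X\times_B\hat X$. We do not treat Gross' fibres of type $(1,1)$. Finally, the spaces of Theorem 1.2 need not be manifolds. In higher dimensions we verify our hypotheses for the standard local models, but not for the global compactifications announced in [RZ].

## 2 Preliminaries

We write $\mathbb T=\mathbb R/\mathbb Z$. For a lattice $L$ we put $L_{\mathbb R}=L\otimes\mathbb R$, $T(L)=L_{\mathbb R}/L$ and $\hat L=\mathrm{Hom}(L,\mathbb Z)$. Cohomology is integral sheaf cohomology, and K-theory has compact supports.

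### 2.1 Twisted K-theory

We represent a gerbe on a locally compact space $X$ by a Čech cocycle $c_{ijk}$ of continuous $\mathbb T$-valued functions on a finite open cover $\{X_i\}$. Matrices of functions $f_{ij}\in C_c(X_i\cap X_j)$, with the product
$$(fg)_{ik}=\sum_j e^{2\pi\mathrm i c_{ijk}}f_{ij}g_{jk},$$
complete to a C\*-algebra $\mathcal A(X,c)$ [RT]. Its K-theory is $K^\bullet(X,c)$. We use the following standard fact.

**Lemma 2.1.** *Let $S\subset\mathbb R^m$ be compact, and let $\mathcal A$ be a $C(S)$-algebra whose fibres have zero K-theory. Then $K_\bullet(\mathcal A)=0$.*

*Proof.* Induction over the coordinates reduces the claim to $S=[0,1]$. By Mayer–Vietoris, $K_\bullet(\mathcal A_{[a,c]})\cong K_\bullet(\mathcal A_{[a,b]})\oplus K_\bullet(\mathcal A_{[b,c]})$. A non-zero class therefore remains non-zero on a nested sequence of intervals shrinking to a point. This contradicts the continuity of K-theory. ∎

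### 2.2 Local systems with simple singularities

Let $\iota:B_0\to B$ be the inclusion of $B_0=B\setminus\Delta$. Suppose $b$ lies in the open simplex $\sigma$, with open star $\mathrm{st}(\sigma)$. Then $\mathrm{st}(\sigma)\cap B_0$ is connected, and we let $\Gamma_b$ be the monodromy group of $\Lambda$ over it. When working near $b$, we also write $\Lambda$ for a fibre over this set.

**Definition 2.2.** The local system $\Lambda$ has *simple singularities* if for every $b$ there are a basis $e_1,\dots,e_n$ and a possibly empty family of pairwise disjoint non-empty sets $I_\alpha,J_\alpha\subset\{1,\dots,n\}$ such that
$$\Gamma_b=1+\bigoplus_\alpha\mathrm{Hom}(\Lambda/W_\alpha,V_\alpha),\qquad V_\alpha=\langle e_k:k\in I_\alpha\rangle,\quad W_\alpha=\langle e_k:k\notin J_\alpha\rangle .$$
We call the pairs $(V_\alpha,W_\alpha)$ the *blocks* at $b$.

Put $V_b=\sum V_\alpha$ and $W_b=\bigcap W_\alpha$, so that $V_b\subset W_b$. Let $N_b\supset\Gamma_b$ be the abelian unipotent group defined by the same formula with real coefficients. We record three consequences of the definition.

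(a) An element of rank one in $\bigoplus V_\alpha\otimes W_\alpha^\perp$ lies in a single summand. For $b'\in\mathrm{st}(\sigma)$ we have $\Gamma_{b'}\subset\Gamma_b$. Hence every block $(V',W')$ at $b'$ *lies in* a unique block at $b$, in the sense that $V'\subset V_\alpha$ and $W'\supset W_\alpha$. In particular, the blocks are determined by $\Gamma_b$, and $N_{b'}\subset N_b$.

(b) The dual $\hat\Lambda$ has simple singularities, with blocks $(W_\alpha^\perp,V_\alpha^\perp)$. The stalks of $\iota_*\Lambda$ and $\iota_*\hat\Lambda$ at $b$ are $W_b$ and $V_b^\perp$.

(c) The $\Gamma_b$-invariants of $\bigwedge^\bullet\hat\Lambda$ are spanned by the monomials $e^K$, $K\subset\{1,\dots,n\}$, such that
$$\text{for every }\alpha,\qquad K\cap I_\alpha=\emptyset\quad\text{or}\quad K\supset J_\alpha.\tag{2.1}$$
Indeed, an elementary shear minus the identity replaces a factor $e^k$, $k\in I_\alpha$, by $\pm e^j$, $j\in J_\alpha$. This operation is injective on the monomials that it does not kill.

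### 2.3 Singular torus fibrations

Let $X$ be a compact metrizable space of finite dimension and $f:X\to B$ a continuous map. We assume that $X_0=f^{-1}(B_0)$ is dense, and is a fibre bundle with fibre $\mathbb T^n$ and first homology $\Lambda$.

Let $U\subset B$ be open, and let $\varphi:X_0|_U\to T(\Lambda)$ be a continuous map over $U\cap B_0$ inducing the identity on $\Lambda$. Consider a sequence $P_\nu\in X_0$ that lies over a single open simplex and converges to a point $P$ over $b\in U$. Over this simplex $\Lambda$ is constant. If $\varphi(P_\nu)$ converges to $x\in T(\Lambda)$, we call $x$ a *limit angle* at $P$. It is defined up to $\Gamma_b$, and $\Gamma_bx\subset x+T_x$, where
$$T_x=\sum_{\alpha:\ x\notin T(W_\alpha)}T(V_\alpha).$$

**Definition 2.3.** The map $\varphi$ is a *tame chart* if any two limit angles $x,x'$ at the same point of $X$ satisfy $x'\in x+T_x$.

By (a), a tame chart reduced modulo $T(V_b)$ extends continuously to a neighbourhood of the fibre $X_b$. In particular, $\langle\hat m,\varphi\rangle$ extends continuously for every section $\hat m$ of $\iota_*\hat\Lambda$.

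Let $\mathcal L$ and $\hat{\mathcal L}$ be the tensor products of $\iota_*\Lambda$ and $\iota_*\hat\Lambda$ with the sheaf of continuous real functions on $B$. Adding a section of $\mathcal L$ to a tame chart gives a tame chart.

**Definition 2.4.** A *singular torus fibration* is a map $f$ as above that satisfies (S1), together with an atlas as in (S2).

- (S1) The natural maps $R^kf_*\mathbb Z\to\iota_*\bigwedge^k\hat\Lambda$ are isomorphisms.
- (S2) There are tame charts $\varphi_i$ over a finite open cover $\{U_i\}$, and sections $a_{ij}\in\mathcal L(U_i\cap U_j)$ with $a_{ii}=0$, such that $\varphi_j=\varphi_i+a_{ij}$.

Condition (S1) is Gross' simplicity [G1].

**Definition 2.5.** A *T-duality cocycle* consists of sections $a_{ij}$ of $\mathcal L$ and $\hat a_{ij}$ of $\hat{\mathcal L}$, vanishing for $i=j$, and continuous functions $t_{ijk}:U_i\cap U_j\cap U_k\to\mathbb T$. We require that
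$$m_{ijk}=a_{ik}-a_{ij}-a_{jk},\qquad \hat m_{ijk}=\hat a_{ik}-\hat a_{ij}-\hat a_{jk}\tag{2.2}$$
are sections of $\iota_*\Lambda$ and $\iota_*\hat\Lambda$, and that
$$t_{jkl}-t_{ikl}+t_{ijl}-t_{ijk}=-\langle\hat a_{kl},m_{ijk}\rangle.\tag{2.3}$$
Fibrations $X,\hat X$ *realize* the cocycle if their atlases have the transition functions $a_{ij},\hat a_{ij}$. The gerbes $\mathcal G,\hat{\mathcal G}$ are then given by
$$c_{ijk}=-t_{ijk}-\langle\hat m_{ijk},\varphi_i\rangle+\langle\hat a_{jk},a_{ij}\rangle,\qquad \hat c_{ijk}=-t_{ijk}-\langle\hat\varphi_k,m_{ijk}\rangle.\tag{2.4}$$

For $\Delta=\emptyset$ and constant $\Lambda$, these are the cocycles and formulas of [NW] and [Wa, §5.6], which describe all T-duality correspondences of [BRS]. The three terms of $c$ have coboundaries $\langle\hat a_{kl},m_{ijk}\rangle$, $-\langle\hat m_{jkl},a_{ij}\rangle$, and minus the sum of these two. The two terms of $\hat c$ have coboundaries $\pm\langle\hat a_{kl},m_{ijk}\rangle$. So $c$ and $\hat c$ are cocycles.

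**Remark 2.6.** Given two atlases, the right hand side of (2.3) is a Čech 3-cocycle of $\mathbb T$-valued functions. Hence $t_{ijk}$ exists, after refinement, precisely when a class in $\mathrm H^4(B,\mathbb Z)$ vanishes.

## 3 Buscher rules for degenerate metrics

### 3.1 Families of closed subgroups

A flat torus is the quotient of a Euclidean space by a lattice $H$. If $H$ has Gram matrix $h$, its annihilator $H^\perp=\{\xi:\langle\xi,H\rangle\subset\mathbb Z\}$ has Gram matrix $h^{-1}$. Thus the Buscher rule (T2) of [Wa, §4.1] reads $\hat H=H^\perp$. In this form it makes sense for every closed subgroup.

Let $E$ be a vector bundle over a metrizable space $S$. A *continuous family* is a closed subset $H\subset E$ whose fibres are subgroups and whose projection to $S$ is open. Equivalently, $H_s$ is continuous in the Chabauty topology. Then $E\to E/H$ is open and $E/H$ is Hausdorff.

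We use the following known results. All groupoids are second countable, locally compact and Hausdorff.

- (K1) Taking annihilators is continuous in the Chabauty topology [Cor].
- (K2) A bundle $H$ of abelian groups with open projection has a Haar system [Re]. The Fourier transform identifies $C^*(H)$ with $C_0(H^\vee)$, where $H^\vee$ is the bundle of characters. A sequence $\chi_\nu$ converges to $\chi$ if and only if the base points converge and $\chi_\nu(h_\nu)\to\chi(h)$ whenever $h_\nu\to h$ [MRW, §3].
- (K3) Let $M$ be a closed set of objects of a groupoid. Suppose the source map on the arrows with target in $M$ is open and surjective. If the groupoid and its reduction to $M$ have Haar systems, their C\*-algebras are Morita equivalent, also after twisting by a continuous 2-cocycle [MW].
- (K4) There is a natural isomorphism $K_\bullet(\mathcal A\rtimes\mathbb R^n)\cong K_{\bullet-n}(\mathcal A)$ [Con].

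In the rest of this section, $S$ is a bounded, locally compact subset of a Euclidean space.

**Lemma 3.1.** *Restriction of characters is a homeomorphism $E^*/H^\perp\to H^\vee$.*

*Proof.* It is a continuous bijection. Suppose $\chi_\nu\to\chi$, and let $\xi\in E^*$ extend $\chi$. The closed subgroups $G_\nu=\{(h,x)\in H\times\mathbb R:\chi_\nu(h)=x\bmod\mathbb Z\}$ converge to the corresponding subgroup $G$ for $\chi$. By (K1), $(\xi,-1)\in G^\perp$ is a limit of elements of $G_\nu^\perp$. Their last coordinates are integers, so eventually they have the form $(\xi_\nu,-1)$. Then $\xi_\nu$ extends $\chi_\nu$, and $\xi_\nu\to\xi$. ∎

### 3.2 The T-duality isomorphism

Let $\{S_i\}$ be a finite open cover. Let $a_{ij},\hat a_{ij}$ be continuous sections of $E,E^*$, vanishing for $i=j$, such that (2.2) defines sections of $H,H^\perp$. Let $t_{ijk}$ satisfy (2.3). Gluing copies of $E/H$ by $\varphi_j=\varphi_i+a_{ij}$ gives a locally compact space $\pi:Y\to S$. In the same way $E^*/H^\perp$ gives $\hat Y$. Formula (2.4) defines gerbes on both.

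**Proposition 3.2.** *There is an isomorphism $K^\bullet(\pi^*E^*,c)\cong K^\bullet(\hat Y,\hat c)$, natural for open and closed subsets of $S$.*

For lattices this is the crossed product approach of [MR], in the groupoid form of [Da]. The deformation in the first step is the one of [ENN].

*Proof.* For $\hbar\in[0,1]$ consider the groupoid $\mathbb G_\hbar$ whose objects are the pairs $(i,y)$ with $\pi(y)\in S_i$. For $v\in E_{\pi(y)}$ it has an arrow $(i,y,v,j)$ from $(j,y+\hbar v)$ to $(i,y)$, and composition adds the vectors. Put
$$\omega\big((i,y,v,j),(j,y+\hbar v,v',k)\big)=c_{ijk}(y)+\hbar\langle\hat a_{jk},v\rangle .$$
The two terms have coboundaries $-\hbar\langle\hat m_{jkl},v\rangle$ and $\hbar\langle\hat m_{jkl},v\rangle$, so $\omega$ is a 2-cocycle.

Let $\mathcal B$ be the full twisted C\*-algebra of the family $(\mathbb G_\hbar)_\hbar$. Its fibre over $s\in S$ is Morita equivalent to $C_0(Y_s\times[0,1])\rtimes E_s$, by reduction to a single index $i$. The kernels of the evaluations at $\hbar=0$ and $\hbar=1$ have fibres of the same form, with half-open intervals. By (K4) and Lemma 2.1, both evaluations are isomorphisms in K-theory. The Fourier transform in $v$ identifies $C^*(\mathbb G_0,\omega)$ with $\mathcal A(\pi^*E^*,c)$.

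It remains to identify $C^*(\mathbb G_1,\omega)$. Since $E\to E/H$ is open, (K3) allows us to reduce to the objects with $\varphi_i(y)=0$. The remaining arrows are triples $(i,h,j)$ with $h=v+a_{ij}\in H$. Composition and cocycle become
$$(i,h,j)(j,h',k)=(i,h+h'+m_{ijk},k),\qquad\omega=-t_{ijk}+\langle\hat a_{jk},h\rangle .$$
For a compactly supported function $(f_{ij})$ on this groupoid define
$$\tilde f_{ij}(\hat y)=\int_{H_s}f_{ij}(h)\,e^{-2\pi\mathrm i\langle\hat\varphi_j(\hat y),h\rangle}\,\mathrm dh .$$
Since $\hat\varphi_k=\hat\varphi_j+\hat a_{jk}$, we have
$$\omega-\langle\hat\varphi_k,h+h'+m_{ijk}\rangle=\hat c_{ijk}-\langle\hat\varphi_j,h\rangle-\langle\hat\varphi_k,h'\rangle .$$
So the transform turns twisted convolution into the product of $\mathcal A(\hat Y,\hat c)$. By (K2) and Lemma 3.1 it defines a $C_0(S)$-linear \*-homomorphism into this algebra. On each fibre it is a matrix version of the isomorphism $C^*(H_s)\cong C_0(H_s^\vee)$. Hence it is an isomorphism. All steps commute with passing to open or closed subsets of $S$. ∎

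## 4 Degenerating the fibre metric

We now associate a continuous family of closed subgroups to a local system with simple singularities.

For a simplex $\sigma$ of a triangulated space, $\beta_\sigma$ denotes the barycentric coordinate of its barycentre in the barycentric subdivision. At each point the simplices with $\beta_\sigma>0$ form a chain. The largest one contains the point in its interior.

### 4.1 A reference metric

**Lemma 4.1.** *There is a continuous Euclidean metric $g$ on $\Lambda_{\mathbb R}$ over $B_0$ such that:*

1. *Over each open simplex, $g$ stays in a compact set of inner products.*
2. *For each $b\in B$, the limits of $g$ along sequences $b_\nu\to b$, each inside one open simplex, lie in a single $N_b$-orbit.*

*Proof.* Write $N_\sigma=N_b$ for $b$ in the open simplex $\sigma$. This contractible group acts freely and properly on the contractible manifold $\mathrm{Met}$ of inner products. The quotient is therefore contractible, and the principal bundle is trivial. So there is an $N_\sigma$-equivariant homotopy $\Phi_\sigma^r:\mathrm{Met}\to\mathrm{Met}$ with $\Phi^0_\sigma=\mathrm{id}$, such that $\Phi^1_\sigma$ maps into one orbit. As $\Gamma_b\subset N_b$, it acts on the flat bundle of inner products over $\mathrm{st}(\sigma)\cap B_0$.

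At a point of $B_0$ with chain $\sigma_0<\dots<\sigma_k$, the map $\Phi^1_{\sigma_k}$ is constant. We let $g$ be the value of
$$\Phi_{\sigma_0}^{r_0}\circ\dots\circ\Phi_{\sigma_k}^{r_k},\qquad r_i=\frac{\beta_{\sigma_i}}{\beta_{\sigma_i}+\dots+\beta_{\sigma_k}} .$$
Claim 1 holds because the $r_i$ range over a compact cube.

Let points with this chain converge to a point $b$ of the open simplex $\sigma_j$. Then $r_j\to1$, and the $r_i$ with $i<j$ converge to numbers determined by $b$. Factors with $i<j$ and $\beta_{\sigma_i}(b)=0$ become the identity. The factors with $i<j$ are $N_b$-equivariant, because $N_b\subset N_{\sigma_i}$. Hence all limits lie in one orbit, which depends only on $b$. This proves claim 2. For $b\in B_0$ it proves continuity. ∎

### 4.2 Flags

Let $D=[-1,1]^N$ be a cube with one coordinate $w_{\sigma,\alpha}$ for each simplex $\sigma$ of $B$ and each block $\alpha$ along it. Put $S=B\times D$ and $S_0=B_0\times D$. For $b$ in the open simplex $\tau$ and a block $\alpha$ at $b$, define
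$$\ell_\alpha(b,w)=\sum_{\sigma\le\tau}\beta_\sigma(b)\,w_{\sigma,\alpha(\sigma)},$$
where $\alpha(\sigma)$ is the block along $\sigma$ in which $\alpha$ lies. For fixed $b$ these linear forms are independent, since $\beta_\tau(b)>0$. As $b$ approaches a face $\sigma$, the form $\ell_\alpha$ converges to $\ell_{\alpha(\sigma)}$.

For $s=(b,w)$ put
$$V_s=\sum_{\ell_\alpha(s)\le0}V_\alpha,\qquad W_s=\bigcap_{\ell_\alpha(s)\ge0}W_\alpha .\tag{4.1}$$
We will shrink $V_s$ and stretch $\Lambda/W_s$. Every block occurs in at least one of the two expressions. Hence $N_b$ acts trivially on each of $V_s$, $W_s/V_s$ and $\Lambda/W_s$.

The subsets of $S$ on which the open simplex $\tau$ and the signs of all $\ell_\alpha$ are fixed are semialgebraic. We triangulate $S$ so that they are unions of open simplices. In the rest of this section, $\sigma$, $\tau$ and $\beta_\sigma$ refer to this triangulation of $S$. Each simplex has a flag $V_\sigma\subset W_\sigma$ of local systems over $\mathrm{st}(\sigma)\cap S_0$, with constant graded pieces. The inequalities in (4.1) are closed, so
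$$V_\tau\subset V_\sigma\subset W_\sigma\subset W_\tau\qquad\text{for }\sigma\le\tau.\tag{4.2}$$

**Lemma 4.2.** *The Euclidean bundle $(\Lambda_{\mathbb R},g)$ extends to a Euclidean vector bundle $E$ over $S$, such that the orthogonal splitting*
$$\Lambda_{\mathbb R}\cong(V_\sigma)_{\mathbb R}\oplus(W_\sigma/V_\sigma)_{\mathbb R}\oplus(\Lambda/W_\sigma)_{\mathbb R}\tag{4.3}$$
*extends to a trivialization over $\{\beta_\sigma>0\}$.*

*Proof.* The groups $N_{b'}$ at points of $\mathrm{st}(\sigma)$ act trivially on the three graded pieces. By Lemma 4.1, the metrics induced on these pieces extend continuously and non-degenerately over $\mathrm{st}(\sigma)$.

Two of the sets $\{\beta_\sigma>0\}$ meet only if, say, $\sigma\le\tau$. Both splittings are then refined by the orthogonal splitting of the flag (4.2). Each refinement uses only the metrics on the graded pieces of $\sigma$, or of $\tau$. So the transition function extends continuously. ∎

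### 4.3 The degenerate metric

Let $P_\sigma$ and $Q_\sigma$ be the orthogonal projections of $E$ onto the extensions of $(V_\sigma)_{\mathbb R}$ and $(W_\sigma)_{\mathbb R}$. Define
$$\psi=\sum_\sigma\beta_\sigma(1-P_\sigma),\qquad\chi=\sum_\sigma\beta_\sigma Q_\sigma,\qquad u=(\psi+\epsilon)(\chi+\epsilon)^{-1}.$$
By (4.2), all projections occurring at a given point commute. The operator $u$ is continuous, symmetric and invertible over $S\times(0,1]$ and over $S_0\times[0,1]$. Over the latter set we put $H=u(\Lambda)$. This is the torus $T(\Lambda)$ with the metric $h=g(u\,\cdot,u\,\cdot)$.

Fix $s$ in the open simplex $\sigma$, and write $V=V_s$ and $W=W_s$. Near $s$ we denote the splitting (4.3) by $E=E'\oplus E''\oplus E'''$. The operator $u=u'\oplus u''\oplus u'''$ preserves it. At $s$ we have $(\psi,\chi)=(0,1)$ on $E'$ and $(\psi,\chi)=(1,0)$ on $E'''$, while $\psi,\chi\ge\beta_\sigma(s)>0$ on $E''$. Therefore, on approaching $(s,0)$,
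$$u'\to0,\qquad u''\text{ has an invertible limit},\qquad (u''')^{-1}\to0.\tag{4.4}$$

Put $S^+=(S\times\{0\})\cup(S_0\times[0,1])$, and identify $S$ with $S\times\{0\}$.

**Proposition 4.3.**

1. *$H$ extends to a continuous family over $S^+$, with $H_s=E_s'\oplus u''(W/V)$. Thus $E_s/H_s\cong T(W/V)\times E_s'''$.*
2. *Let $(s_\nu,\epsilon_\nu)\to(s,0)$, with all $s_\nu$ over one open simplex in $B_0$, and let $x_\nu\to x$ in $T(\Lambda)$. Then $u(x_\nu)$ converges in $E/H$ if and only if $x\in T(W)$ and $u'''(\theta_\nu)$ converges. Here $\theta_\nu\to0$ is the lift of $x_\nu\bmod T(W)$ to $(\Lambda/W)_{\mathbb R}$. The limit is $\big(x\bmod T(V),\ \lim u'''(\theta_\nu)\big)$.*
3. *For every local section $a$ of $\mathcal L$, the section $u(a)$ extends continuously over $S^+$.*
4. *The family $H^\perp$ has the same properties with respect to $\hat\Lambda$ and the forms $-\ell_\alpha$.*

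*Proof.* 1. By (4.4), the lattice $u(V)$ becomes arbitrarily fine in $E'$. For $\lambda\in W$, the second and third components of $u(\lambda)$ are $u''(\lambda\bmod V)$ and $0$. For $\lambda\in\Lambda\setminus W$, the third component tends to infinity, uniformly in $\lambda$. So $u(\Lambda)\to H_s$. A map into a metrizable space that has a limit at every point along a dense subset extends continuously.

2\. Suppose $u(\tilde x_\nu)$ converges for some lifts $\tilde x_\nu\in\Lambda_{\mathbb R}$. Then $\tilde x_\nu\bmod W_{\mathbb R}$ tends to $0$ by (4.4), which gives necessity. Conversely, choose lifts $\tilde x_\nu\to\tilde x\in W_{\mathbb R}$. Since $g$ is bounded, the first component of $\tilde x_\nu$ is bounded and the second tends to $\tilde x\bmod V_{\mathbb R}$. Now apply (4.4).

3\. Near $s=(b,w)$, the section $a$ is a continuous function with values in $(W_b)_{\mathbb R}\subset W_{\mathbb R}$. So the same argument applies.

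4\. The dual metric satisfies Lemma 4.1. By (b), the forms $-\ell_\alpha$ produce the flag $W_s^\perp\subset V_s^\perp$ in $\hat\Lambda$. Under $E^*\cong E$ the dual projections are $\hat P_\sigma=1-Q_\sigma$ and $\hat Q_\sigma=1-P_\sigma$. Hence
$$\hat\psi=\chi,\qquad\hat\chi=\psi,\qquad\hat u=u^{-1}.$$
This is the Buscher rule $\hat h=h^{-1}$. It gives $\hat u(\hat\Lambda)=H^\perp$ over $S_0\times[0,1]$, and by (K1) the equality extends to $S^+$. ∎

Given a T-duality cocycle on $B$, we replace $a_{ij},\hat a_{ij}$ by $u(a_{ij}),\hat u(\hat a_{ij})$. This preserves all pairings, so we obtain data as in Section 3.2. We denote the glued spaces over $S^+$ by $Y^+,\hat Y^+$, and their parts over $S$ by $Y,\hat Y$. Their parts over $B\times D^\circ$, where $D^\circ$ is the open cube, are denoted by $Y^\circ,\hat Y^\circ$.

## 5 Relation to singular fibrations

### 5.1 Cohomology of the degenerate family

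**Proposition 5.1.** *Let $p:Y^\circ\to B$ be the projection. The identification of $R^{k+N}p_!\mathbb Z$ with $\bigwedge^k\hat\Lambda$ over $B_0$ extends to an isomorphism $R^{k+N}p_!\mathbb Z\cong\iota_*\bigwedge^k\hat\Lambda$, for all $k\in\mathbb Z$.*

*Proof.* We first determine the sheaf $\mathcal F=R^\bullet\pi_!\mathbb Z$ of $\pi:Y\to S$. Fix $s$, and a norm on $(\Lambda/W)_{\mathbb R}$ with open unit ball $O$. By the proof of Proposition 4.3, the following holds over a small neighbourhood $S'$ of $s$, first over $S_0$ and then by continuity:

- Each element of $H$ either lies in $E'\oplus u''(W/V)$ or has third component of norm at least $3$.
- Each vector of $E'$ is within distance $1$ of $H\cap E'$.

Let $Y'\subset Y|_{S'}$ be the open set represented, in one chart, by the vectors with $e'''\in O$. Then
$$Y'\to S'\times T(W/V)\times O,\qquad[e]\mapsto\big(\pi(e),(u'')^{-1}e'',e'''\big)$$
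is well defined and proper. Over $s$ it is a homeomorphism, and $\mathrm H_c^\bullet(Y'_s)\cong\mathrm H_c^\bullet(Y_s)$. Over a point of $S_0$ it is the quotient by $T(V)$ of a tubular neighbourhood of $T(W)$.

Pullback and extension by zero therefore extend each element of $\mathcal F_s$ to a section over $S'$. Evaluation over $S_0$ embeds $\mathcal F_s$ into $\bigwedge^\bullet\hat\Lambda$, with image $\det(W^\perp)\wedge\bigwedge^\bullet V^\perp$. Thus $\mathcal F$ is a subsheaf of the pullback of $\iota_*\bigwedge^\bullet\hat\Lambda$ to $S$.

By (4.1), the stalk at $(b,w)$ is spanned by the monomials $e^K$ for which $w$ lies in
$$O_K=\{w:\ \ell_\alpha>0\text{ if }K\cap I_\alpha\ne\emptyset,\quad\ell_\alpha<0\text{ if }K\not\supset J_\alpha\}.$$
So over $\{b\}\times D^\circ$ the sheaf $\mathcal F$ is the direct sum of the constant sheaves on the open convex sets $O_K$, extended by zero. The $\ell_\alpha$ are independent, so $O_K$ is non-empty exactly when (2.1) holds. In that case $\mathrm H_c^\bullet(O_K)\to\mathrm H_c^\bullet(D^\circ)$ is an isomorphism. The claim follows from (c) and the Leray spectral sequence. ∎

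### 5.2 The comparison space

Let $X$ be a singular torus fibration with the given transition functions. Put $\Sigma=X\times D\times(0,1]$, with the dense subset $\Sigma_0=X_0\times D\times(0,1]$. The maps $u\circ\varphi_i$ glue to a continuous map
$$y:\Sigma_0\to Y^+ .$$
It need not extend to $\Sigma$. Tameness says that it does so asymptotically, as $\epsilon\to0$.

Let $\mathcal D$ be the commutative C\*-algebra of all pairs $(\eta,\zeta)\in C_0(Y)\times C_b(\Sigma)$ with the following properties, for all sequences $z_\nu\in\Sigma_0$ with $\epsilon_\nu\to0$:

- If $y(z_\nu)\to y_0\in Y$, then $\zeta(z_\nu)\to\eta(y_0)$.
- If $y(z_\nu)$ has no convergent subsequence, then $\zeta(z_\nu)\to0$.

**Lemma 5.2.** *The sequence $0\to C_0(\Sigma)\to\mathcal D\to C_0(Y)\to0$ is exact.*

*Proof.* If $\eta=0$, then $\zeta$ tends to $0$ along all such sequences. By density, $\zeta\in C_0(\Sigma)$.

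For surjectivity, let $F\ge0$ be a compactly supported continuous function on $E|_{U_i\times D}$. Let $\eta_F$ be the function on $Y^+$ given by the maximum of $F$ over the coset $\varphi_i$, extended by zero. It is continuous, because $H$ is a continuous family. A sequence on which $\eta_F\ne0$ and $\epsilon\to0$ has a convergent subsequence. By Stone–Weierstrass, the restrictions $\eta_F|_Y$ generate $C_0(Y)$, so it suffices to lift these.

We claim that the oscillation of $\eta_F\circ y$ at a point $z\in\Sigma$ tends to $0$ uniformly as $\epsilon(z)\to0$. Granting this, a partition of unity gives $\zeta\in C_b(\Sigma)$ such that $\zeta-\eta_F\circ y\to0$ uniformly as $\epsilon\to0$. Then $(\eta_F|_Y,\zeta)\in\mathcal D$.

Suppose the oscillation exceeds $\delta>0$ at points $z_\nu\to(P,w,0)$. Put $b=f(P)$ and $s=(b,w)$; necessarily $b\in U_i$. Since $V_b\subset W_s$, the map $\varphi_i\bmod T(W_s)$ extends continuously near $P$. There are points of $\Sigma_0$ arbitrarily close to $z_\nu$ at which $\eta_F\circ y\ne0$, so this extension vanishes at $P$ by Proposition 4.3(2). Let $\theta$ be its local real lift with $\theta(P)=0$.

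For large $\nu$ the function $u'''(\theta)$ is continuous at $z_\nu$, because $\epsilon_\nu>0$. We can therefore choose $z'_\nu,z''_\nu\in\Sigma_0$, both tending to $(P,w,0)$, such that
$$\eta_F(y(z'_\nu))-\eta_F(y(z''_\nu))>\delta,\qquad u'''(\theta)(z'_\nu)-u'''(\theta)(z''_\nu)\to0 .$$
After passing to a subsequence, $y(z'_\nu)$ converges, and the two sequences define limit angles $x',x''\in T(W_s)$ at $P$.

If $x'\notin T(W_\alpha)$, then $\ell_\alpha(s)<0$, and so $V_\alpha\subset V_s$. Hence $T_{x'}\subset T(V_s)$, and tameness gives $x''\equiv x'\bmod T(V_s)$. By Proposition 4.3(2), $y(z''_\nu)$ has the same limit as $y(z'_\nu)$. This contradicts the continuity of $\eta_F$. ∎

The spectrum of $\mathcal D$ is a second countable, locally compact space $Y\sqcup\Sigma$ over $S\times[0,1]$. Let $Z$ be its part over $B\times D^\circ\times[0,1)$. It contains $Y^\circ$ as a closed subset, with complement $X\times D^\circ\times(0,1)$.

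The map $y$ pulls the functions $c_{ijk}$ on $Y^+$ back to those on $X$. So the pair of functions $e^{2\pi\mathrm ic_{ijk}}$ is a multiplier of the part of $\mathcal D$ over $U_i\cap U_j\cap U_k$. This means that the two gerbes are restrictions of one gerbe $c$ on $Z$.

**Proposition 5.3.** *The connecting homomorphism of the pair $(Z,Y^\circ)$ is an isomorphism*
$$K^{\bullet+N}(Y^\circ,c)\cong K^\bullet(X,c).$$
*The same holds over every locally closed subset of $B$, and for total spaces of vector bundles pulled back from $B$.*

*Proof.* In cohomology, the connecting homomorphism is a morphism of sheaves
$$\partial:R^{k+N}p_!\mathbb Z\to R^kf_*\mathbb Z .$$
For $b\in B_0$, the fibre $Z_b$ is the product of $D^\circ$ with the half-open mapping cylinder of $\varphi_i:X_b\to T(\Lambda)$. So $\partial_b=\pm\varphi_i^*$ is an isomorphism. By Proposition 5.1 and (S1), both sheaves are the direct images of their restrictions to $B_0$. Hence $\partial$ is an isomorphism everywhere, and $\mathrm H_c^\bullet(Z_b)=0$ for all $b\in B$.

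The space $Z_b$ has finite dimension, since it maps to a cube with fibres of bounded dimension. The gerbe is trivial on $Z_b$, which lies in a single member of the cover. The Atiyah–Hirzebruch spectral sequence gives $K^\bullet(Z_b,c)=0$. By Lemma 2.1, $K^\bullet(Z,c)=0$. The same argument applies to the two variants. ∎

### 5.3 Proof of Theorem 1.1

The bundle $E\cong E^*$ of Lemma 4.2 is isomorphic to the pullback of its restriction to $B\times\{0\}$. We take this restriction as the bundle of the theorem. Apply Proposition 5.3 to $X$, then Proposition 3.2, and then Proposition 5.3 to $\hat X$. The last step is justified by Proposition 4.3(4). We obtain
$$K^\bullet(f^*E,c)\cong K^{\bullet+N}(p^*E,c)\cong K^{\bullet+N}(\hat Y^\circ,\hat c)\cong K^\bullet(\hat X,\hat c).$$
The Thom isomorphism gives (1.1). An orientation of $\Lambda$ extends to $E$, because $\Delta$ does not separate locally. The obstruction $W_3(E)$ to a spin$^c$ structure is 2-torsion. This proves part 1.

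Each step is natural for open and closed subsets of $B$. Over $b\in B_0$ the family is a product $T(\Lambda)\times D^\circ$, and the outer isomorphisms are suspensions. The middle one is the isomorphism (K4) followed by the Morita equivalence of $C(T(\Lambda))\rtimes\Lambda_{\mathbb R}$ with $C(T(\hat\Lambda))$. This is the T-duality of [MR], which proves part 2.

Part 3 follows from Proposition 5.3, since $(Y^\circ,c)$ was constructed without reference to $X$. ∎

## 6 Examples of singular torus fibrations

### 6.1 Existence in every dimension

*Proof of Theorem 1.2.* We first construct a fibration with a global chart. Let $g$ be as in Lemma 4.1. For each simplex $\tau$ of $B$ with interior in $B_0$, let $G_\tau\subset\tau\times\mathrm{Met}$ be the closure of the graph of $g$. The space $\tilde X=\coprod G_\tau\times T(\Lambda)$ is compact. We denote its points by $(b,\gamma,x)$.

Choose $\delta>0$ smaller than the injectivity radii of all the tori $T(\Lambda/W_\alpha)$, in the quotient metrics of all these $\gamma$. Call a block $\alpha$ at $b$ *near* $x$ if $x$ has distance less than $\delta$ from $T(W_\alpha)$. In that case let $\theta_\alpha(x)\in(\Lambda/W_\alpha)_{\mathbb R}$ be the shortest lift of $x$.

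Consider two points $(b,\gamma,x)$ and $(b,\gamma',x')$, and identify their lattices by parallel transport near $b$. There is a unique element $1+\sum A_\alpha\in N_b$ that carries $\gamma$ to $\gamma'$. We call the points equivalent if
$$x'\equiv x+\sum_{\alpha\text{ near}}A_\alpha\theta_\alpha(x)\mod\sum_{\alpha\text{ not near}}T(V_\alpha).\tag{6.1}$$
This is an equivalence relation, because $N_b$ and translations by $T(V_b)$ act trivially on each $T(\Lambda/W_\alpha)$. It identifies each point with its $\Gamma_b$-translates, so it does not depend on the parallel transport.

The relation is closed. Indeed, let equivalent pairs over $b_\nu$ converge to a pair over $b$. The elements of $N_{b_\nu}\subset N_b$ converge, since the action is proper. Suppose $\alpha$ is near in the limit. Then eventually each block at $b_\nu$ that lies in $\alpha$ is near, and its shortest lift is the image of $\theta_\alpha(x_\nu)$. If $\alpha$ is not near, all contributions of such blocks lie in $T(V_\alpha)$. So (6.1) passes to the limit.

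The quotient $X$ is thus compact and metrizable, and it contains $X_0=T(\Lambda)$ as a dense subset. The identity is a tame chart by (6.1), since $x\in T(W_\alpha)$ implies that $\alpha$ is near and $\theta_\alpha(x)=0$.

The fibre $X_b$ is the product of a torus with one factor for each block; in particular $X$ has finite dimension. This factor arises from $\mathbb T^{I_\alpha}\times\mathbb T^{J_\alpha}$ by collapsing the first torus over the complement of an open ball $O\subset\mathbb T^{J_\alpha}$. Its cohomology is
$$\mathrm H^\bullet(\mathbb T^{J_\alpha})\oplus\big(\mathrm H_c^\bullet(O)\otimes\tilde{\mathrm H}^\bullet(\mathbb T^{I_\alpha})\big).$$
Specialization is pullback along $T(\Lambda)\to X_b$. It maps $\mathrm H^\bullet(X_b)$ isomorphically onto the span of the monomials (2.1), which is (S1).

Translation by a section of $\mathcal L$ preserves (6.1). So the pieces $X|_{U_i}$ can be reglued by the given $a_{ij}$. The same construction applies to $\hat\Lambda$. ∎

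### 6.2 The standard local models

We describe a family of local models, versions of which appear in [G2, RZ]. Conditions (S1) and tameness are local, so we may use a non-compact base.

Let $p,q\ge1$. For $\eta\in\mathbb R^q$ and $\theta\in\mathbb T^q$ put $\eta_0=0$ and $\theta_0=0$. Let $J(\eta)$ be the set of indices $j$ for which $\eta_j$ is maximal. Let $R_j$ be the region where $J(\eta)=\{j\}$, and let $\Pi$ be the complement of these regions. Let $T_\eta\subset\mathbb T^q$ be the subtorus on which the $\theta_j$ with $j\in J(\eta)$ coincide.

Arguments of complex numbers take values in $\mathbb T$. Consider a continuous function $F:\mathbb R^q\times\mathbb T^q\to\mathbb C$ with the following properties.

- (F1) On $R_j\times\mathbb T^q$ it has no zeros, and $\arg F-\theta_j$ has a continuous real lift $r_j$.
- (F2) For $\eta\in\Pi$ and $\theta\in T_\eta$, we have $F\ne0$ and $\arg F=\theta_j$ for $j\in J(\eta)$.
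- (F3) For $\eta\in\Pi$, the inclusion of $T_\eta$ into $\{\theta:F(\eta,\theta)\ne0\}$ is a homotopy equivalence.

Identify $\mathbb R^p$ with $\{\xi\in[0,\infty)^{p+1}:\min\xi_k=0\}$, and put
$$X_F=\{(x,\eta,\theta):x_0\cdots x_p=F(\eta,\theta)\},\qquad f=(\xi,\eta),\qquad\xi_k=|x_k|^2-\min_l|x_l|^2 .$$
The discriminant consists of the points where $\eta\in\Pi$ and the set $I(\xi)=\{k:\xi_k=0\}$ has at least two elements. The critical points are the points over $\Delta$ with $F=0$.

**Proposition 6.1.** *The fibration $X_F$ has simple singularities, has a global tame chart, and satisfies (S1).*

*Proof.* Let $A_i$ be the chamber where $I(\xi)=\{i\}$. The sets $\mathbb R^p\times R_j$ and $A_i\times\mathbb R^q$ cover $B_0$. Over the former take the torus $\{(\kappa,\theta)\in\mathbb T^{p+1}\times\mathbb T^q:\sum\kappa_k=\theta_j\}$. Over the latter take the torus with coordinates $((\kappa_k)_{k\ne i},\theta)$. Glue them by forgetting $\kappa_i$.

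The monodromies of this bundle are the shears $1+(e_i-e_{i'})\otimes(\theta_j-\theta_{j'})$. So there is one block at $b=(\xi,\eta)\in\Delta$. The lattice $V$ consists of the $\kappa$ supported on $I(\xi)$ with sum zero, and $T(W)$ is given by $\theta\in T_\eta$.

The lift $r_j$ extends continuously to the points of $\bar R_j\times\mathbb T^q$ where $F\ne0$. On the connected set of those with $\eta\in\Pi$ and $\theta\in T_\eta$ it is an integer, which we normalize to be $0$.

Let $\xi_*$ be the second smallest coordinate of $\xi$. Let $\rho_k$ be the partition of unity on $B_0$ proportional to $\max\big(0,\mathrm{dist}(\eta,\Pi)+\tfrac12\xi_*-\xi_k\big)$. We define $\varphi$ by keeping $\theta$ and putting
$$\kappa_k=\arg x_k-\rho_kr_j .$$
Near $A_i\times\Pi$ we have $\rho_k=0$ for $k\ne i$, so $\varphi$ is continuous on $X_0$. It is a homeomorphism on fibres.

Near $b\in\Delta$ we have $\rho_k=0$ and $x_k\ne0$ for $k\notin I(\xi)$. Hence $\varphi\bmod T(V)$ extends continuously. At a point over $b$ with $\theta\in T_\eta$, all $x_k$ are non-zero and $r_j\to0$. The only limit angle there is $(\arg x,\theta)$. Thus $\varphi$ is tame.

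The extension $X_b\to A=T(\Lambda/V)$ is bijective over $C=\{F=0\}$, and a principal $T(V)$-bundle $X_b^\#$ over $A\setminus C$. This gives a long exact sequence
$$\cdots\to\mathrm H_c^k(A\setminus C)\to\mathrm H^k(A)\oplus\mathrm H_c^k(X_b^\#)\to\mathrm H^k(X_b)\to\cdots$$
By (F3) and Poincaré duality, the compactly supported groups consist of the Gysin images from $T(W/V)$ and $T(W)$, respectively. Specialization therefore identifies $\mathrm H^\bullet(A)$ with $\bigwedge^\bullet V^\perp$, and $\mathrm H_c^\bullet(X_b^\#)$ with $\det(W^\perp)\wedge\bigwedge^\bullet\hat\Lambda$. It identifies $\mathrm H_c^\bullet(A\setminus C)$ with their intersection. So $\mathrm H^\bullet(X_b)$ is identified with their sum, which by (2.1) is the group of invariants. ∎

### 6.3 Gross' fibrations

The three models in dimension three are as follows.

- The *generic* model is $X_F\times(\mathbb R\times\mathbb T)$ with $p=q=1$ and $F=1+e^{\eta+2\pi\mathrm i\theta}$.
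- The *positive* model is $X_F$ with $p=2$, $q=1$ and the same $F$.
- A *negative* model is $X_F$ with $p=1$ and $q=2$, where $F^{-1}(0)$ is a pair of pants, fibred in simple closed curves over the three legs of $\Pi$.

**Remark 6.2.** Gross builds the negative model from a pair of pants $C\subset\Pi\times\mathbb T^2$, as a circle bundle whose fibres shrink along $C$. We take $C$ in standard position. Over two legs it is $\{\theta_1=\frac12\}$ and $\{\theta_2=\frac12\}$, and over the vertex it is the union of these circles. Over the third leg it is the smoothing of this figure eight that avoids the diagonal.

As $C$ misses $R_0\times\mathbb T^2$, it is the zero set of a function $F$ of degree one on its meridians, and Gross' space is $X_F$. Condition (F3) is clear. Condition (F1) holds after multiplying $F$ or $\bar F$ by a character. The closure of the set in (F2), with $C$ removed, has the homotopy type of a wedge of three circles. On each of them $\arg F$ has the degree required by (F2). So (F2) is achieved by changing the phase of $F$ off $C$, which does not change the circle bundle.

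A fibration *of Gross type* is a map from a closed oriented topological 6-manifold to a closed oriented 3-manifold that is a $\mathbb T^3$-bundle outside a graph $\Delta$. Near each point of $\Delta$ it must be isomorphic to one of these models, over a piecewise linear homeomorphism of the bases. No compatibility between the local isomorphisms is required.

**Proposition 6.3.** *A fibration of Gross type admits an atlas that makes it a singular torus fibration. If it has a section avoiding the critical points, then it has a global tame chart.*

*Proof.* Condition (S1) and local tame charts are provided by Proposition 6.1. We have to make the charts compatible.

*Step 1: local lifts.* A model chart lifts to $\Lambda_{\mathbb R}$ on the part of $X_0$ near any non-critical point of $X_b$. At a point with $\theta\in T_\eta$ the limit angle is unique, and the lift close to a fixed preimage in $W_{\mathbb R}$ is single-valued. At every non-critical point $f$ is locally a projection. So liftability is an open and closed condition on $X_b^\#$, which is connected by (F3). All modifications below preserve liftability.

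*Step 2: interpolation along an edge.* Cut $\Delta$ at finitely many edge points into pieces covered by model charts. On a small cylinder $U$ around a cut point we have two charts $\varphi'$ and $\varphi''$. Choose a basis with $V=\langle e_1\rangle$ and $W=\langle e_1,e_2\rangle$.

Local lifts of a chart $\varphi$ are unique up to $W$. So $e^3$, applied to a lift, extends to a well-defined real function $h_\varphi$ on each $X_b^\#$, and $h_\varphi$ lifts $e^3\circ\varphi$. In a model, $h_\varphi$ vanishes where $\theta\in T_\eta$, and $X_b^\#$ lies over the strip between two consecutive lifts of $\{F=0\}$. This zero set avoids $T_\eta$. Hence:

$(*)$ We have $\sup_{X_b^\#}|h_\varphi|<1$, and at each critical point $h_\varphi$ has two limit values that differ by $1$.

The difference $\varphi''-\varphi'$ is null-homotopic on the fibres, and it lifts along a local section by Step 1. After shrinking $U$, it therefore has a lift $\delta:X_0|_U\to\Lambda_{\mathbb R}$. Since $f^{-1}(\Delta)$ does not separate $X$ locally, $\delta\bmod V_{\mathbb R}$ extends continuously.

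Let $\rho:U\to[0,1]$ be $0$ near one end of the cylinder and $1$ near the other. Put $\varphi=\varphi'+\rho\delta$. Then $\varphi\bmod T(V)$ extends continuously, and
$$h_\varphi=h_{\varphi'}+\rho\,e^3(\delta)=(1-\rho)h_{\varphi'}+\rho h_{\varphi''}$$
again satisfies $(*)$. Let $M$ be the closed set of points over $\Delta\cap U$ where $e^3\circ\varphi=0$ in $\mathbb T$. By $(*)$, it consists of non-critical points at which $h_\varphi=0$. Outside $M$, the map $\varphi$ is already tame.

*Step 3: correction along $M$.* Choose a continuous linear splitting $j:(\Lambda/V)_{\mathbb R}\to\Lambda_{\mathbb R}$ over $U\setminus\Delta$ with $j(e_2)=e_2$, bounded on each simplex. For instance, subtract from $e_3$ the angle around the edge times $e_1$.

Take a locally finite cover of $M$ by small open sets with lifts $\delta_\mu$ of $\varphi$, and subordinate functions $\rho_\mu$ with sum $1$ near $M$. Near the ends of the cylinder put $\delta'_\mu=\delta_\mu$. Elsewhere put $\delta'_\mu=j(\delta_\mu\bmod V_{\mathbb R})$. Since $h_\varphi=0$ on $M$, each $\delta'_\mu$ has a unique limit in $W_{\mathbb R}$ at each point of $M$ in its domain.

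The lifts $\delta_\mu$ differ by elements of $W$. Hence
$$\varphi+\sum_\mu\rho_\mu(\delta'_\mu-\delta_\mu)$$
has a unique limit angle at each point of $M$. It agrees with $\varphi$ modulo $T(V)$, so it is tame, and it equals $\varphi'$ and $\varphi''$ near the two ends. Doing this at all cut points gives a tame chart $\varphi_0$ over a neighbourhood $U_0$ of $\Delta$.

*Step 4: the atlas.* Cover the rest of $B$ by finitely many balls with closures in $B_0$, carrying trivializations $\varphi_i$. Using local sections and a partition of unity, choose a continuous family of probability measures on the fibres over $B_0$. There is a unique decomposition $\varphi_j-\varphi_i=a_{ij}+d_{ij}$, where $a_{ij}$ is constant on fibres and $d_{ij}$ is $\Lambda_{\mathbb R}$-valued with mean zero on fibres.

The $d_{ij}$ form a cocycle. A partition of unity gives $d_{ij}=d_j-d_i$, with $d_0=0$ near $\Delta$. Replace $\varphi_i$ by $\varphi_i-d_i$, and refine the cover until the $a_{ij}$ have real lifts. Near $\Delta$ these can be taken to be zero. This is an atlas.

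*Step 5: sections.* Let $\varsigma$ be a section avoiding the critical points. By Step 1 we can refine the cover so that each $\varphi_i\circ\varsigma$ has a lift $\delta_i:U_i\cap B_0\to\Lambda_{\mathbb R}$. Then $\delta_j-\delta_i-a_{ij}$ is a section of $\iota_*\Lambda$. So $\delta_j-\delta_i$ is a cocycle in the fine sheaf $\mathcal L$, and equals $v_j-v_i$ for some $v_i\in\mathcal L(U_i)$. The tame charts $\varphi_i-v_i$ glue to a global one. ∎

*Proof of Theorem 1.3.* By Proposition 6.3, both fibrations have atlases. Since $\mathrm H^4(B,\mathbb Z)=0$, Remark 2.6 completes them to a T-duality cocycle. The local system is orientable because $X$ and $B$ are, and $\mathrm H^3(B,\mathbb Z)$ is torsion-free. Theorem 1.1 gives part 1.

If $\hat X$ has a section avoiding the critical points, we may take $\hat a_{ij}=0$ and $t_{ijk}=0$. Then (2.4) gives $c=0$ and $\hat c_{ijk}=-\langle\hat\varphi,m_{ijk}\rangle$, which proves part 2. If $X$ has such a section as well, we may also take $a_{ij}=0$, and then $\hat c=0$. This proves part 3. ∎
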